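\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[A short proof of a sharp inequality for Riesz potentials]
{A Short Proof of the Sharp Bourgain--Brezis--Mironescu Inequality for Riesz Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Jleli and Samet on the optimal constant in the pointwise inequality
\((1-\alpha)I_\alpha(\mathcal D^\alpha f)\leq C\,I_1(|\nabla f|)\), for all \(n\geq3\) and \(0<\alpha<1\). We group pairs of points \(y,z\) according to the ratio \(|y-z|/(|y|+|z|)\). In this variable the kernel factors, and the sharp bound follows from Chebyshev's integral inequality on an interval. Neither a maximization over directions nor a rearrangement theorem is needed. The proof also identifies all smooth extremizers. A separate example shows that the theorem fails in dimension two when \(\alpha\) is close to \(1\).
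\end{abstract}

\maketitle

\section{Introduction and main results}

Bourgain, Brezis, and Mironescu \cite{BBM} showed that the Gagliardo energy of order \(\alpha\), multiplied by \(1-\alpha\), tends to a multiple of the Sobolev energy as \(\alpha\to1^-\). This phenomenon has a pointwise counterpart for Riesz potentials. For \(0<\beta<n\), write
\[
I_\beta u(x)=\gamma_{n,\beta}\int_{\mathbb R^n}\frac{u(y)}{|x-y|^{n-\beta}}\,dy,
\qquad
\gamma_{n,\beta}=\frac{\Gamma((n-\beta)/2)}{2^\beta\pi^{n/2}\Gamma(\beta/2)},
\]
and, for \(0<\alpha<1\), let
\[
\mathcal D^\alpha f(x)=\int_{\mathbb R^n}\frac{|f(x)-f(y)|}{|x-y|^{n+\alpha}}\,dy
\]
be Spector's nonlinear fractional derivative \cite{Spector}. Functions are real-valued throughout.

For \(n\geq2\), Hoang, Moen, and P\'erez \cite{HMP} proved, by integrating \(\nabla f\) along segments, that the quotient
\[
R_\alpha(f,x)=\frac{(1-\alpha)I_\alpha(\mathcal D^\alpha f)(x)}{I_1(|\nabla f|)(x)},
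\qquad f\in C_c^\infty(\mathbb R^n)\setminus\{0\},\quad x\in\mathbb R^n,
\]
is at most a constant that stays bounded as \(\alpha\to1^-\). Claros and P\'erez \cite{CP} found the limit of \(R_\alpha(f,x)\) for fixed \(f\) and \(x\). Jleli and Samet \cite{JS} then determined the optimal constant
\[
C_{n,\alpha}^{*}=\sup_{f,x}R_\alpha(f,x)
\]
in every dimension \(n\geq3\). Our objective is a simpler proof of this last result.

To state it, consider on \(\Omega=(0,\infty)\times(0,\pi)\) the measure
\begin{equation}\label{eq:mu}
d\mu(\tau,\theta)=|\mathbb S^{n-2}|\,
\frac{2\cosh\!\left(\frac{n-\alpha}{2}\tau\right)(\sin\theta)^{n-2}}
{[2(\cosh\tau-\cos\theta)]^{(n+\alpha)/2}}\,d\theta\,d\tau.
\end{equation}
Its density is \(O((\tau^2+\theta^2)^{-1-\alpha/2})\) near the origin and \(O(e^{-\alpha\tau})\) away from it, so both \(\tau\) and \(\theta\) are \(\mu\)-integrable. Put
\[
\mathfrak C_{n,\alpha}^{\rm rad}=\int_\Omega\tau\,d\mu.
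\]
We call \(f\) \emph{radially monotone about} \(x_0\) if \(f(y)=F(|y-x_0|)\) with \(F\) monotone.

\begin{theorem}[{Jleli--Samet \cite[Theorem~1.3]{JS}}]\label{thm:main}
If \(n\geq3\) and \(0<\alpha<1\), then
\[
C_{n,\alpha}^{*}=(1-\alpha)\frac{\gamma_{n,\alpha}}{\gamma_{n,1}}\,\mathfrak C_{n,\alpha}^{\rm rad},
\]
and \(R_\alpha(f,x_0)=C_{n,\alpha}^{*}\) whenever \(f\in C_c^\infty(\mathbb R^n)\setminus\{0\}\) is radially monotone about \(x_0\).
\end{theorem}

The proof in \cite{JS}, the only earlier one known to us, starts by integrating \(\nabla f\) along the geodesics of the cylinder \(\mathbb R\times\mathbb S^{n-1}\), which are logarithmic spirals in \(\mathbb R^n\). This leaves a triple integral to be maximized over the direction of the gradient, and the main difficulty lies there \cite[Lemma~3.4]{JS}. A transformed kernel is shown to be monotone along the circles \(\tau^2+\theta^2=r^2\). Its logarithmic derivative has terms of both signs, which are balanced by four trigonometric and hyperbolic inequalities, one of them in two variables. The sphere is then sliced into circles and a rearrangement inequality \cite{Baernstein} is applied on each.

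We keep the first idea: Lemma~\ref{lem:spiral} is the geodesic-flow estimate from \cite[Lemma~3.3]{JS}, written with Haar measure. What is new is that the rest can be replaced by the substitution
\begin{equation}\label{eq:sub}
\cos\frac\theta2=\frac{\cosh(\tau/2)}{\cosh(r/2)}.
\end{equation}
It turns the singular factor \(\cosh\tau-\cos\theta\) into a function of \(r\) times a function of \(\tau\). For fixed \(r\), what remains is the integral of a nondecreasing function of mean zero against an increasing weight, and such an integral is nonnegative. This last step is Chebyshev's classical inequality (see \cite{HLP}), whose proof we include.

The variable \(r\) has a geometric meaning. If \(\tau=\log(|z|/|y|)\) and \(\theta\) is the angle between \(y\) and \(z\), then \eqref{eq:sub} reads
\[
\tanh\frac r2=\frac{|y-z|}{|y|+|z|}.
\]
The right-hand side is the triangular ratio metric of \(\mathbb R^n\setminus\{0\}\), while \(\sqrt{\tau^2+\theta^2}\) is the quasihyperbolic distance, by a formula of Martin and Osgood \cite{MO}. The comparison \(\tau^2+\theta^2\leq r^2\) used below was stated in these terms, as part of a conjecture, by Hokuni, Kl\'en, Li, and Vuorinen \cite[Section~7]{HKLV}. We prove it directly.

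Section~\ref{sec:proof} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} adds two complements: there are no other extremizers, and the hypothesis \(n\geq3\) cannot be dropped. The second answers a question from \cite[Section~6.1]{JS}.

\section{The optimal constant in dimensions \texorpdfstring{\(n\geq3\)}{n>=3}}\label{sec:proof}

We prove Theorem~\ref{thm:main} after three lemmas. Fix \(n\geq3\), \(0<\alpha<1\), and \(f\in C_c^\infty(\mathbb R^n)\setminus\{0\}\). After a translation, the evaluation point is the origin.

Let \(G\) be the group of matrices \(g=sQ\) with \(s>0\) and \(Q\in O(n)\). Give it the measure \(dg=|\mathbb S^{n-1}|\,s^{-1}ds\,dQ\), where \(dQ\) is the Haar probability measure. Then \(dg\) is invariant under \(g\mapsto gh\) for each \(h\in G\), and polar coordinates give
\begin{equation}\label{eq:haar}
\int_G\varphi(ge_1)\,dg=\int_{\mathbb R^n}\varphi(y)\,\frac{dy}{|y|^n}
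\end{equation}
for measurable \(\varphi\geq0\). Define
\[
P=\int_G|g^{T}\nabla f(ge_1)|\,dg,
\qquad
N(v)=\int_G|\nabla f(ge_1)\cdot gv|\,dg,\quad v\in\mathbb R^n.
\]
By \eqref{eq:haar}, \(P=I_1(|\nabla f|)(0)/\gamma_{n,1}\). The function \(N\) is a seminorm with \(N(v)\leq P|v|\). If \(Q\in O(n)\) fixes \(e_1\), the substitution \(g\mapsto gQ\) shows that \(N(Qv)=N(v)\). Since \(N\) is also even, its value at \(v=(v_1,v')\) depends only on \(|v_1|\) and \(|v'|\). We write it as \(N(|v_1|,|v'|)\).

\begin{lemma}\label{lem:spiral}
We have
\[
\frac{I_\alpha(\mathcal D^\alpha f)(0)}{\gamma_{n,\alpha}}\leq\int_\Omega N(\tau,\theta)\,d\mu,
\]
with equality if \(f\) is radially monotone about the origin.
\end{lemma}

\begin{proof}
Apply \eqref{eq:haar} to \(\varphi(y)=|y|^\alpha\mathcal D^\alpha f(y)\). By scaling, \(\varphi(ge_1)=\mathcal D^\alpha(f\circ g)(e_1)\), and hence
\begin{equation}\label{eq:J}
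\frac{I_\alpha(\mathcal D^\alpha f)(0)}{\gamma_{n,\alpha}}
=\int_{\mathbb R^n}\frac{J(z)}{|z-e_1|^{n+\alpha}}\,dz,
\qquad
J(z)=\int_G|f(gz)-f(ge_1)|\,dg.
\end{equation}
Write \(z=e^\tau(\cos\theta\,e_1+\sin\theta\,\eta)\), where \(\tau\in\mathbb R\), \(0<\theta<\pi\), and \(\eta\) is a unit vector orthogonal to \(e_1\). Let \(h_t\in G\) be \(e^{t\tau}\) times the rotation through the angle \(t\theta\) in the \((e_1,\eta)\)-plane. The curve \(h_te_1\), \(0\leq t\leq1\), joins \(e_1\) to \(z\) and has velocity \(h_tv\), where \(v=\tau e_1+\theta\eta\). The fundamental theorem of calculus and the invariance of \(dg\) give
\begin{equation}\label{eq:ftc}
J(z)\leq\int_0^1\!\int_G|\nabla f(gh_te_1)\cdot gh_tv|\,dg\,dt=N(|\tau|,\theta).
\end{equation}
If \(f\) is radially monotone, then \(t\mapsto f(gh_te_1)\) is monotone, so equality holds. Finally, \(|z-e_1|^2=2e^\tau(\cosh\tau-\cos\theta)\), so that
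\[
\frac{dz}{|z-e_1|^{n+\alpha}}
=\frac{e^{(n-\alpha)\tau/2}(\sin\theta)^{n-2}}{[2(\cosh\tau-\cos\theta)]^{(n+\alpha)/2}}\,d\sigma(\eta)\,d\theta\,d\tau,
\]
where \(\sigma\) is the surface measure on \(\mathbb S^{n-2}\). Integrating in \(\eta\) and adding the contributions of \(\tau\) and \(-\tau\) produces \(\mu\).
\end{proof}

To compare \(\int_\Omega N\,d\mu\) with \(P\int_\Omega\tau\,d\mu\), we introduce the deficit
\[
\Delta(\tau,\theta)=P\tau-N(\tau,\theta),\qquad \tau,\theta\geq0.
\]
For \(r>0\), let
\[
d\nu_r(\tau)=(r^2-\tau^2)^{(n-3)/2}\,d\tau,\qquad 0<\tau<r.
\]
Up to normalization, \(\nu_r\) is the distribution of \(|v_1|\) on the sphere \(|v|=r\) in \(\mathbb R^n\).

\begin{lemma}\label{lem:deficit}
The function \(\Delta\) is nondecreasing in \(\tau\) and nonincreasing in \(\theta\). For every \(r>0\),
\[
\int_0^r\Delta\bigl(\tau,\sqrt{r^2-\tau^2}\bigr)\,d\nu_r(\tau)=0.
\]
\end{lemma}

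\begin{proof}
The seminorm \(N\) is \(P\)-Lipschitz, which gives the monotonicity in \(\tau\). The function \(\theta\mapsto N(\tau e_1+\theta e_2)\) is even and convex, hence nondecreasing for \(\theta\geq0\). Finally, for any \(a\in\mathbb R^n\), the functions \(|a\cdot v|\) and \(|a||v_1|\) have the same mean on the sphere \(|v|=r\). Taking \(a=g^T\nabla f(ge_1)\) and integrating over \(G\), we see that \(P|v_1|-N(v)\) has mean zero on that sphere.
\end{proof}

For fixed \(\tau>0\), the relation \eqref{eq:sub} defines an increasing diffeomorphism \(r\mapsto\theta=\theta_r(\tau)\) from \((\tau,\infty)\) onto \((0,\pi)\). We may therefore use \((\tau,r)\), with \(0<\tau<r\), as coordinates on \(\Omega\).

\begin{lemma}\label{lem:sub}
In these coordinates,
\[
\theta_r(\tau)\leq\sqrt{r^2-\tau^2}
\qquad\text{and}\qquad
d\mu=w_r(\tau)\,d\nu_r(\tau)\,dr,
\]
where each \(w_r\) is positive, continuous, and strictly increasing on \([0,r]\).
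\end{lemma}

\begin{proof}
Taking logarithms in \eqref{eq:sub} gives the equality in
\[
\frac{\theta^2}{4}\leq\int_0^\theta\tan\frac x2\,dx=\int_\tau^r\tanh\frac x2\,dx\leq\frac{r^2-\tau^2}{4},
\]
and the inequalities come from \(\tan x\geq x\) and \(\tanh x\leq x\). This proves the first assertion.

Put \(c=\cosh(\tau/2)\) and \(k=k(r)=1/\cosh(r/2)\). Then \(\cosh\tau=2c^2-1\) and \(\cos\theta=2k^2c^2-1\), whence
\begin{gather*}
\cosh\tau-\cos\theta=2(1-k^2)\,c^2,
\qquad
\sin\theta\,\frac{\partial\theta}{\partial r}=4k|k'|\,c^2,\\
\sin^2\theta=2k^4c^2(\cosh r-\cosh\tau).
\end{gather*}
Insert these identities into \eqref{eq:mu}. The total power of \(c\) is \(-(n+\alpha)+2+(n-3)=-(1+\alpha)\), so
\[
w_r(\tau)=b(r)\,
\frac{\cosh\!\left(\frac{n-\alpha}{2}\tau\right)}{\cosh^{1+\alpha}(\tau/2)}
\left(\frac{\cosh r-\cosh\tau}{r^2-\tau^2}\right)^{(n-3)/2},
\]
with \(b(r)>0\) independent of \(\tau\). The first fraction has logarithmic derivative
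\[
\tfrac{n-\alpha}{2}\tanh\bigl(\tfrac{n-\alpha}{2}\tau\bigr)-\tfrac{1+\alpha}{2}\tanh\tfrac\tau2,
\]
which is positive for \(\tau>0\) because \(n-\alpha>1+\alpha>1\). The second fraction equals
\[
\sum_{j\geq1}\frac{r^{2j-2}+r^{2j-4}\tau^2+\dots+\tau^{2j-2}}{(2j)!},
\]
so it is continuous and increasing on \([0,r]\), and its exponent \((n-3)/2\) is nonnegative.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Fix \(r>0\) and set \(\delta_r(\tau)=\Delta(\tau,\sqrt{r^2-\tau^2})\) for \(0\leq\tau\leq r\). By Lemma~\ref{lem:deficit}, this continuous function is nondecreasing and has \(\nu_r\)-mean zero. In particular, it vanishes at some \(\tau_0\in(0,r)\). Lemmas~\ref{lem:deficit} and~\ref{lem:sub} give \(\Delta(\tau,\theta_r(\tau))\geq\delta_r(\tau)\). Therefore
\begin{equation}\label{eq:cheb}
\int_0^r\Delta(\tau,\theta_r(\tau))\,w_r(\tau)\,d\nu_r(\tau)
\geq\int_0^r\delta_r\,w_r\,d\nu_r
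=\int_0^r\delta_r\,\bigl(w_r-w_r(\tau_0)\bigr)\,d\nu_r\geq0,
\end{equation}
since both factors in the last integrand are nonpositive before \(\tau_0\) and nonnegative after it.

As \(|\Delta|\leq P(\tau+\theta)\) is \(\mu\)-integrable, we may integrate \eqref{eq:cheb} in \(r\) to obtain \(\int_\Omega\Delta\,d\mu\geq0\). With Lemma~\ref{lem:spiral}, this yields
\begin{equation}\label{eq:final}
\frac{I_\alpha(\mathcal D^\alpha f)(0)}{\gamma_{n,\alpha}}
\leq\int_\Omega N\,d\mu
\leq P\int_\Omega\tau\,d\mu
=\mathfrak C_{n,\alpha}^{\rm rad}\,\frac{I_1(|\nabla f|)(0)}{\gamma_{n,1}}.
\end{equation}
If \(f\) is radial, then \(g^T\nabla f(ge_1)\) is parallel to \(e_1\). Thus \(N(\tau,\theta)=P\tau\), and the second inequality in \eqref{eq:final} is an equality. If \(f\) is radially monotone, so is the first, by Lemma~\ref{lem:spiral}. Both assertions of the theorem follow.
\end{proof}

\section{Further remarks on extremizers and on the planar case}\label{sec:remarks}

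We first read off the cases of equality from the preceding proof, and then turn to \(n=2\). Neither result is needed for Theorem~\ref{thm:main}.

\subsection{All extremizers in higher dimensions}

\begin{corollary}
Let \(n\geq3\), \(0<\alpha<1\), and \(f\in C_c^\infty(\mathbb R^n)\setminus\{0\}\). If \(R_\alpha(f,x_0)=C_{n,\alpha}^{*}\), then \(f\) is radially monotone about \(x_0\).
\end{corollary}

\begin{proof}
Take \(x_0=0\). Equality holds throughout \eqref{eq:final}, so the last integral in \eqref{eq:cheb} vanishes for almost every \(r\). For such an \(r\), we have \(\delta_r\equiv0\), because \(w_r\) is strictly increasing. In particular, \(\delta_r(r)=0\), that is, \(N(e_1)=P\). By \eqref{eq:haar}, this forces \(|\nabla f(y)\cdot y|=|\nabla f(y)||y|\) for all \(y\), so \(f(y)=F(|y|)\). Equality in \eqref{eq:ftc} for almost every \(z\) now gives \(|F(t)-F(s)|=\int_s^t|F'|\) for almost all pairs \(0<s<t\), and by continuity for all of them. Hence \(F'\) does not change sign.
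\end{proof}

\subsection{Radial functions are not always optimal in dimension two}

Let \(C_{2,\alpha}^{\rm rad}\) be the supremum of \(R_\alpha(f,0)\) over radial \(f\in C_c^\infty(\mathbb R^2)\setminus\{0\}\). Jleli and Samet \cite[Section~6.1]{JS} asked whether \(C_{2,\alpha}^{*}=C_{2,\alpha}^{\rm rad}\) for all \(\alpha\), or at least for \(\alpha\) near \(1\). Smooth approximations of a half-plane give a negative answer to both versions.

\begin{proposition}
For all \(\alpha<1\) sufficiently close to \(1\), we have \(C_{2,\alpha}^{*}>C_{2,\alpha}^{\rm rad}\).
\end{proposition}

\begin{proof}
Put \(\kappa=(1-\alpha)\gamma_{2,\alpha}/\gamma_{2,1}\). Lemma~\ref{lem:spiral} and its proof remain valid for \(n=2\), with \(|\mathbb S^0|=2\), and give \(C_{2,\alpha}^{\rm rad}\leq\kappa\int_\Omega\tau\,d\mu\).

Identify \(\mathbb R^2\) with \(\mathbb C\), and take \(f(e^{t+i\phi})=\chi_L(t)u_L(\phi)\). Here \(\chi_L\) is smooth, equals \(1\) on \([0,L]\), is supported in \([-1,L+1]\), and has total variation \(2\). The functions \(u_L\) are mollifications of the indicator of a half-circle, converging to it in \(L^1\) as \(L\to\infty\). Then \(P\leq2L+O(1)\), while for fixed \(z=e^{\tau\pm i\theta}\) with \(0<\theta<\pi\),
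\[
J(z)\geq(L-|\tau|)\int_0^{2\pi}|u_L(\phi+\theta)-u_L(\phi)|\,d\phi=(2\theta+o(1))L.
\]
Fatou's lemma in \eqref{eq:J} gives \(C_{2,\alpha}^{*}\geq\kappa\int_\Omega\theta\,d\mu\). It remains to show that \(\int_\Omega(\theta-\tau)\,d\mu>0\) for \(\alpha\) near \(1\).

Parametrize \(\Omega\) by the quarter disc \(\zeta=\rho e^{i\psi}\), \(0<\rho<1\), \(0<\psi<\pi/2\), through
\[
\tau+i\theta=2\log\frac{1+\zeta}{1-\zeta}=4\sum_{j\geq0}\frac{\zeta^{2j+1}}{2j+1}.
\]
The Jacobian of this conformal map is \(16|1-\zeta^2|^{-2}\). Moreover, \(e^{\tau/2}=|1+\zeta|/|1-\zeta|\) and \(2(\cosh\tau-\cos\theta)=16\rho^2|1-\zeta^2|^{-2}\). Thus
\[
d\mu=4^{1-\alpha}\rho^{-1-\alpha}W_\alpha(\zeta)\,d\psi\,d\rho,
\qquad
W_\alpha(\zeta)=\frac{|1+\zeta|^{4-2\alpha}+|1-\zeta|^{4-2\alpha}}{2|1-\zeta^2|^{2-2\alpha}},
\]
and \(W_1(\zeta)=1+\rho^2\). Termwise integration gives
\[
S(\rho):=\int_0^{\pi/2}(\theta-\tau)\,d\psi=8\sum_{j\geq0}\frac{\rho^{4j+3}}{(4j+3)^2}>0.
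\]
The following bounds are uniform for \(1/2\leq\alpha\leq1\). For \(\rho\leq1/2\), we have \(W_\alpha=1+O(\rho^2)\) and \(\theta-\tau=O(\rho)\), so
\[
\int_0^{\pi/2}(\theta-\tau)W_\alpha\,d\psi=S(\rho)+O(\rho^3)=O(\rho^3).
\]
For \(\rho>1/2\), we have \(|\theta-\tau|W_\alpha=O(|1-\zeta|^{-3/2})\), which is integrable over the quarter disc. Dominated convergence therefore gives
\[
\lim_{\alpha\to1^-}\int_\Omega(\theta-\tau)\,d\mu=\int_0^1(1+\rho^{-2})S(\rho)\,d\rho>0.
\qedhere
\]
\end{proof}

\end{document}
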